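\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}

\title{A short proof of interior decay with respect to boundary frequencies for elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the interior decay estimates of Di Cristo and Rondi for elliptic equations in divergence form with Lipschitz coefficients in $C^{1,1}$ domains. One test function, the divergence theorem and the Cauchy--Schwarz inequality show that the energy beyond a given depth satisfies $y'\leq-\kappa y^2$, and this inequality is integrated explicitly. The decay of the solution itself is reduced to the same inequality.

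The argument needs no change of metric, no Rellich identity, no unique continuation and no monotonicity of a frequency function.
\end{abstract}

\section{Introduction}\label{intro}

In the Calder\'on problem, a conducting body $\Omega\subset\mathbb{R}^N$, $N\geq 2$, is probed by applying a voltage $f$ on its boundary. If $a$ is the background conductivity tensor, the potential $u$ solves
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\dive(a\nabla u)=0&\text{in }\Omega\\
u=f&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
An inhomogeneity is hard to detect if little of the energy of $u$ reaches it. Mandache \cite{Mand} used the interior decay of solutions with oscillating data to prove that the inverse problem is exponentially unstable.

This decay is best understood for Steklov eigenfunctions. It is faster than any power of the eigenvalue in the smooth case \cite{HL}, and exponential in the real-analytic case \cite{PST,GaT}. On smooth manifolds, Wang and Zhang \cite{WZ} obtained sharp bounds for all data without low spectral components, by microlocal methods.

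Di Cristo and Rondi \cite{DR} treated arbitrary data, assuming only that $\Omega$ is $C^{1,1}$ and that $a$ is Lipschitz. They measure the oscillation of $f$ by its frequency $\Phi$ or by its lower frequency $\Phi_1$, see Definition~\ref{freqdef}. Let $D(d)$ be the energy of $u$ at distance more than $d$ from $\partial\Omega$, and let $H(d)$ be a weighted integral of $u^2$ over the surface at distance $d$. Their main results, \cite[Theorems~4.1 and 4.2]{DR}, state that, for $d$ in a fixed interval,
\begin{equation}\label{DRest}
D(d)\leq e^{Cd}D(0)h(cd\Phi)\quad\text{and}\quad H(d)\leq e^{Cd}H(0)h(cd\Phi_1).
\end{equation}
Here $f$ has zero mean in the second estimate, $h(s)=e^{-s}$ for $0\leq s\leq 1$, and $h(s)=(es)^{-1}$ for $s>1$.

In Theorems~\ref{mainthm} and \ref{mainthmbis} we prove, under the same hypotheses, for the same values of $d$ and with the same dependence of the constants, that
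\begin{equation}\label{ourest}
D(d)\leq\frac{D(0)}{1+cd\Phi}\quad\text{and}\quad H(d)\leq\frac{e^{Cd}H(0)}{1+cd\Phi_1}.
\end{equation}
Since $e^t\leq 1+et$ on $[0,1]$, we have
\begin{equation}\label{hcomp}
\frac{1}{1+s}\leq h(s/e)\quad\text{for any }s\geq 0.
\end{equation}
Hence \eqref{ourest} implies \eqref{DRest} with $c/e$ in place of $c$, and the factor $e^{Cd}$ can be dropped from the energy estimate.

Let us compare the two arguments. The proof in \cite{DR}, the only one we know of, adapts the frequency method of Garofalo and Lin \cite{GL}. The equation is transferred to a Riemannian manifold, whose metric is changed conformally so that the distance from the boundary becomes $C^{1,1}$. Then $H'$ is computed along the normal flow, $D'$ is computed by a Rellich identity, and both are used to control how fast $D/H$ can decrease. Our observation is that $D/H$ is needed only at $d=0$. The Cauchy--Schwarz inequality alone gives $D^2\leq -D'H$, and $H$ stays below a multiple of $H(0)$. So $1/D$ grows at least linearly, which is the first estimate. Moreover, $H$ is the flux of $-u^2a\nabla\rho$, where $\rho$ is the distance from the boundary. It can therefore be differentiated by the Euclidean divergence theorem, with no geometric preparation.

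The individual ingredients are known. The functions $D$ and $H$, the Cauchy--Schwarz inequality on level surfaces and the relation $H'=-2D+O(H)$ belong to the frequency method \cite{GL,DR}, and our weight in $H$ is the one customary there for variable coefficients. Integrating $D^2\leq|D'|H$ is a classical way to prove Liouville theorems, see for instance \cite{RS}. From \cite{DR} we also take the idea of reaching $\Phi_1$ through a duality bound for $\|u\|_{L^2(\Omega)}$. No result of \cite{DR} is assumed. Besides basic Sobolev calculus, we quote two standard facts, both also used in \cite{DR}: the regularity of the Euclidean distance from a $C^{1,1}$ boundary and, for the second estimate only, $H^2$ regularity for the Dirichlet problem.

The paper is organised in three further sections. Section~\ref{prelsec} fixes the setting, checks that it contains the Riemannian one of \cite{DR}, and proves the duality bound. Section~\ref{levelsec} contains the differential inequalities for $D$ and $H$, and in Section~\ref{decaysec} we integrate them. The whole proof of the energy estimate consists of Section~\ref{levelsec} and the few lines proving Theorem~\ref{mainthm}.

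\section{Preliminaries}\label{prelsec}

We fix positive constants $R$, $r$, $L$, $C_0$, $d_0$ and $\lambda<1$. Together with $N$, they form the \emph{a priori data}.

Let $\Omega\subset\overline{B_R(0)}$ be a domain of class $C^{1,1}$ with constants $r$ and $L$. This means that, in the ball of radius $r$ about any boundary point, $\Omega$ is, after a rigid motion, the subgraph of a function with $C^{1,1}$ norm at most $L$. Let $a$ be a symmetric matrix field such that
$$\|a\|_{C^{0,1}(\overline\Omega)}\leq C_0\quad\text{and}\quad\lambda|\xi|^2\leq a(x)\xi\cdot\xi\leq\lambda^{-1}|\xi|^2\quad\text{for }x\in\overline\Omega,\ \xi\in\mathbb{R}^N.$$

\subsection{The distance from the boundary}

The following notion lets us treat Euclidean and Riemannian distances together.

\begin{defin}\label{depthdef}
A \emph{depth function} is a continuous $\rho:\overline\Omega\to[0,+\infty)$ that vanishes exactly on $\partial\Omega$ and satisfies, on $U=\{x\in\overline\Omega:\ \rho(x)<d_0\}$,
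$$\|\rho\|_{C^{1,1}(U)}\leq C_0\quad\text{and}\quad\lambda\leq|\nabla\rho|\leq\lambda^{-1}.$$
\end{defin}

The main example is $\rho=\mathrm{dist}(\cdot,\partial\Omega)$. For some $d_0$ depending only on $r$ and $L$, it satisfies $|\nabla\rho|=1$ in $U$, and its $C^{1,1}(U)$ norm is bounded in terms of $r$, $L$ and $R$, see \cite[Theorem~5.7]{DZ} and its proof.

Fix a depth function. For $0\leq d<d_0$, the open set $\Omega^d=\{\rho>d\}$ is of class $C^1$, with boundary $\{\rho=d\}$ and outer normal $\nu=-\nabla\rho/|\nabla\rho|$. Denoting surface measure by $d\sigma$, we set
$$q=a\nabla\rho\cdot\nabla\rho\quad\text{and}\quad d\tau=\frac{d\sigma}{|\nabla\rho|}.$$
By the coarea formula, for any $v\in L^1(\Omega)$,
\begin{equation}\label{coarea}
\int_{\{\rho<d\}}v\,dx=\int_0^d\left(\int_{\partial\Omega^t}v\,d\tau\right)dt.
\end{equation}

We shall also need an extension of the normal. Let $\chi$ be $1$ on $[0,d_0/2]$, $0$ on $[3d_0/4,+\infty)$ and affine in between. Put $V=\chi(\rho)\nu$ in $U$ and $V=0$ elsewhere. Then $V=\nu$ on $\partial\Omega^d$ for $d\leq d_0/2$, and $\|V\|_{W^{1,\infty}(\Omega)}$ is bounded in terms of the a priori data.

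\subsection{The Riemannian formulation}\label{riemsec}

This subsection serves only to match our statements with those of \cite{DR}. There $\overline\Omega$ carries a metric $G$ and a conductivity $A$. Both are symmetric, Lipschitz and uniformly elliptic, and one of them is scalar. If $M$ is the resulting manifold and $g=\det G$, then
$$\langle A\nabla_Mu,\nabla_Mv\rangle_M\,d\mathrm{vol}_M=a\nabla u\cdot\nabla v\,dx\quad\text{with }a=\sqrt{g}\,AG^{-1}.$$
So the equation is \eqref{dir}, with a tensor $a$ of the kind we allow, and the energies agree.

The estimates in \cite{DR} are stated when $A=\gamma I_N$ and the Riemannian distance $\rho$ from $\partial\Omega$ is $C^{1,1}$ on $U=\{\rho<d_0\}$, with $d_0$ and $\|\rho\|_{C^{1,1}(U)}$ among the a priori data. This $\rho$ solves the eikonal equation
\begin{equation}\label{eik}
|G^{-1/2}\nabla\rho|=1\quad\text{in }U.
\end{equation}
Indeed, let $x\in U\cap\Omega$ and let $\varepsilon$ be small. Every path from $x$ to $\partial\Omega$ crosses $\partial B_\varepsilon(x)$, so $\rho(x)=\min_{|\xi|=1}\{\rho(x+\varepsilon\xi)+\mathrm{dist}_M(x,x+\varepsilon\xi)\}$. Since $G$ is continuous, expanding to first order in $\varepsilon$ gives $\min_{|\xi|=1}\{\nabla\rho(x)\cdot\xi+|G(x)^{1/2}\xi|\}=0$. This is \eqref{eik} at $x$, and it extends to $\partial\Omega$ by continuity.

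By \eqref{eik}, $\rho$ is a depth function and $q=\gamma\sqrt g$. The Riemannian surface measure on $\partial\Omega^d$ is $d\sigma_M=\sqrt g\,|G^{-1/2}\nu|\,d\sigma=\sqrt g\,d\tau$, hence
$$\gamma\,d\sigma_M=q\,d\tau.$$
Therefore the functions $D$ and $H$ defined in \eqref{DH} below are exactly those of \cite{DR}.

A general pair $(A,G)$ is brought to this form in \cite{DR} by changes that preserve $a$ and turn $\rho$ into the Euclidean distance near $\partial\Omega$. We cover that case directly, by choosing $\rho=\mathrm{dist}(\cdot,\partial\Omega)$.

\subsection{Frequencies and the Dirichlet problem}

For $f\in H^{1/2}(\partial\Omega)$, let $|f|_{1/2}$ be the minimum of $\|\nabla v\|_{L^2(\Omega)}$ over all $v\in H^1(\Omega)$ with trace $f$. It is attained by the harmonic extension. Let $H^{1/2}_\ast(\partial\Omega)$ be the subspace where $\int_{\partial\Omega}f\,d\sigma=0$, and for $f$ in it let
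$$\|f\|_{-1/2}=\sup_{|\psi|_{1/2}=1}\int_{\partial\Omega}f\psi\,d\sigma.$$

\begin{defin}[\cite{DR}]\label{freqdef}
The \emph{frequency} of a nonzero $f\in H^{1/2}(\partial\Omega)$ and the \emph{lower frequency} of a nonzero $f\in H^{1/2}_\ast(\partial\Omega)$ are, respectively,
$$\Phi=\frac{|f|_{1/2}^2}{\|f\|^2_{L^2(\partial\Omega)}}\quad\text{and}\quad\Phi_1=\frac{\|f\|^2_{L^2(\partial\Omega)}}{\|f\|^2_{-1/2}}.$$
\end{defin}

The choice $\psi=f/|f|_{1/2}$ shows that $\Phi_1\leq\Phi$.

We recall the standard $H^2$ estimate, see \cite[Chapter~2]{G} or \cite[Chapter~9]{GT}. For any $F\in L^2(\Omega)$, the solution $w\in H^1_0(\Omega)$ to $\dive(a\nabla w)=F$ belongs to $H^2(\Omega)$, and $\|w\|_{H^2(\Omega)}\leq C\|F\|_{L^2(\Omega)}$ with $C$ depending only on the a priori data.

The next bound is needed for Theorem~\ref{mainthmbis}, but not for Theorem~\ref{mainthm}. In \cite[Proposition~2.17]{DR} it is obtained from Steklov expansions and a dual Neumann problem. The usual transposition argument with a dual Dirichlet problem is shorter.

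\begin{prop}\label{dualprop}
Let $f\in H^{1/2}_\ast(\partial\Omega)$ and let $u\in H^1(\Omega)$ solve \eqref{dir}. Then $\|u\|_{L^2(\Omega)}\leq C_1\|f\|_{-1/2}$, where $C_1$ depends only on the a priori data.
\end{prop}

\begin{proof}
Take $w$ as above with $F=u$, and let $\psi=a\nabla w\cdot V$. Then $\psi\in H^1(\Omega)$ and $\|\nabla\psi\|_{L^2(\Omega)}\leq C_1\|u\|_{L^2(\Omega)}$. Since $w\in H^1_0(\Omega)$, we have $\int_\Omega a\nabla u\cdot\nabla w\,dx=0$. Integration by parts now gives
$$\|u\|^2_{L^2(\Omega)}=\int_\Omega u\dive(a\nabla w)\,dx=\int_{\partial\Omega}f\psi\,d\sigma\leq C_1\|f\|_{-1/2}\|u\|_{L^2(\Omega)},$$
and the bound follows.
\end{proof}

\section{Differential inequalities along the level sets}\label{levelsec}

From now on, $u\in H^1(\Omega)$ is the weak solution to \eqref{dir} with a nonzero datum $f\in H^{1/2}(\partial\Omega)$. For $0\leq d<d_0$ we define
\begin{equation}\label{DH}
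D(d)=\int_{\Omega^d}a\nabla u\cdot\nabla u\,dx\quad\text{and}\quad H(d)=\int_{\partial\Omega^d}qu^2\,d\tau.
\end{equation}
Since $\lambda^2\leq q/|\nabla\rho|\leq\lambda^{-2}$ and $D(0)\geq\lambda|f|^2_{1/2}$, we have
\begin{equation}\label{initial}
H(0)\geq\lambda^2\|f\|^2_{L^2(\partial\Omega)}>0\quad\text{and}\quad\frac{D(0)}{H(0)}\geq\lambda^3\Phi.
\end{equation}
The vector field $X=-a\nabla\rho$ is Lipschitz in $U$, and $q\geq\lambda^3$ there. So there is $K>0$, depending only on the a priori data, such that $|\dive X|\leq Kq$ almost everywhere in $U$.

\begin{prop}\label{keyprop}
The functions $D$ and $H$ are absolutely continuous on compact subintervals of $[0,d_0)$, and almost everywhere
\begin{align}
D^2&\leq -D'H,\label{Dineq}\\
H'&\leq -2D+KH.\label{Hineq}
\end{align}
\end{prop}

\begin{proof}
By \eqref{coarea}, $D$ is absolutely continuous and $-D'(d)=\int_{\partial\Omega^d}a\nabla u\cdot\nabla u\,d\tau$ for almost every $d$. Fubini's theorem and the equation, tested with $u\min(\rho,d)\in H^1_0(\Omega)$, give
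\begin{equation}\label{test}
\int_0^dD(t)\,dt=\int_\Omega\min(\rho,d)\,a\nabla u\cdot\nabla u\,dx=\int_{\{\rho<d\}}uX\cdot\nabla u\,dx.
\end{equation}
Differentiating by means of \eqref{coarea}, we find $D(d)=\int_{\partial\Omega^d}uX\cdot\nabla u\,d\tau$ for almost every $d$. As $(X\cdot\nabla u)^2\leq q\,(a\nabla u\cdot\nabla u)$, the Cauchy--Schwarz inequality yields \eqref{Dineq}.

Next, $X\cdot\nu\,d\sigma=q\,d\tau$, so $H(d)$ is the flux of the $W^{1,1}$ field $u^2X$ through $\partial\Omega^d$. By the divergence theorem in $\{0<\rho<d\}$ and by \eqref{test},
$$H(0)-H(d)=\int_{\{\rho<d\}}\dive(u^2X)\,dx=2\int_0^dD(t)\,dt+\int_{\{\rho<d\}}u^2\dive X\,dx.$$
By \eqref{coarea}, the last term is absolutely continuous in $d$, and its derivative is at most $KH(d)$ in absolute value. Hence $H$ is absolutely continuous and \eqref{Hineq} holds.
\end{proof}

Both decay estimates will come from the following elementary fact.

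\begin{lem}\label{odelem}
Let $\kappa>0$ and let $y\geq 0$ be absolutely continuous on $[0,d]$, with $y'\leq-\kappa y^2$ almost everywhere. Then
$$y(d)\leq\frac{y(0)}{1+\kappa\,y(0)\,d}.$$
\end{lem}

\begin{proof}
We may assume $y(d)>0$. Then $y\geq y(d)>0$ on $[0,d]$, and we integrate $(1/y)'\geq\kappa$.
\end{proof}

\section{The decay estimates}\label{decaysec}

We keep the assumptions and notation of the previous sections. In view of \eqref{hcomp} and Subsection~\ref{riemsec}, the next three statements contain Theorem~4.1, Theorem~4.2 and Corollary~4.3 of \cite{DR}, in this order.

\begin{teo}\label{mainthm}
Let $f\in H^{1/2}(\partial\Omega)$ be nonzero, with frequency $\Phi$, and let $c_1=\lambda^3e^{-Kd_0}$. Then
\begin{equation}\label{decayD}
D(d)\leq\frac{D(0)}{1+c_1d\Phi}\quad\text{for any }0<d<d_0.
\end{equation}
\end{teo}

\begin{teo}\label{mainthmbis}
Let $f\in H^{1/2}_\ast(\partial\Omega)$ be nonzero, with lower frequency $\Phi_1$. There are constants $C_2\geq K$ and $c_2>0$, depending only on the a priori data, such that
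\begin{equation}\label{decayH}
H(d)\leq\frac{e^{C_2d}H(0)}{1+c_2d\Phi_1}\quad\text{for any }0<d<d_0/2.
\end{equation}
\end{teo}

For data with zero mean, the decay of $H$ improves that of $D$.

\begin{cor}\label{maincor}
Under the assumptions of Theorem~\ref{mainthmbis}, for any $0<d<d_0$,
$$D(d)\leq\frac{e^{C_2d}H(0)}{d\,(1+c_2d\Phi_1/2)}\leq\frac{e^{C_2d}D(0)}{\lambda^3d\Phi\,(1+c_2d\Phi_1/2)}.$$
\end{cor}

\begin{oss}
Let $f$ be a Steklov eigenfunction with eigenvalue $\mu>0$, that is, $\int_\Omega a\nabla u\cdot\nabla v\,dx=\mu\int_{\partial\Omega}fv\,d\sigma$ for all $v\in H^1(\Omega)$. Then $f$ has zero mean, and the Cauchy--Schwarz inequality gives $\lambda\mu^2\|f\|^2_{-1/2}\leq D(0)=\mu\|f\|^2_{L^2(\partial\Omega)}$. Thus $\Phi\geq\Phi_1\geq\lambda\mu$, and both frequencies may be replaced by $\lambda\mu$ in the three statements above.
\end{oss}

\begin{proof}[Proof of Corollary~\ref{maincor}]
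By \eqref{Hineq}, $(e^{-Kt}H)'\leq-2e^{-Kt}D$. We integrate over $[d/2,d]$ and use that $D$ is nonincreasing, obtaining $d\,D(d)\leq e^{Kd/2}H(d/2)$. It remains to apply \eqref{decayH} at $d/2$, and then \eqref{initial}.
\end{proof}

We now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By \eqref{Hineq} we have $H'\leq KH$, so $H\leq e^{Kd_0}H(0)$ on $[0,d_0)$. Since $D'\leq 0$, \eqref{Dineq} gives
$$D'\leq-\kappa D^2\quad\text{with }\kappa=\frac{e^{-Kd_0}}{H(0)}.$$
By \eqref{initial}, $\kappa D(0)\geq c_1\Phi$, and Lemma~\ref{odelem} yields \eqref{decayD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthmbis}]
Let $E=\int_\Omega u^2\,dx$, a positive number. For $0\leq t<d_0/2$, the divergence theorem and the Cauchy--Schwarz inequality give the usual trace inequality
$$H(t)\leq\lambda^{-2}\int_{\partial\Omega^t}u^2\,d\sigma=\lambda^{-2}\int_{\Omega^t}\left(2uV\cdot\nabla u+u^2\dive V\right)dx\leq B\left(\sqrt{ED(t)}+E\right),$$
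where $B>0$ depends only on the a priori data. Multiplying by $H$ and using $BH\sqrt{ED}\leq(H^2+B^2ED)/2$, we get
$$H^2\leq B^2ED+2BEH.$$
We insert this lower bound for $D$ into \eqref{Hineq} and find, almost everywhere in $(0,d_0/2)$,
$$H'\leq-\kappa H^2+C_2H\quad\text{with }\kappa=\frac{2}{B^2E}\text{ and }C_2=K+\frac4B.$$
Hence $y(t)=e^{-C_2t}H(t)$ satisfies $y'\leq-\kappa e^{C_2t}y^2\leq-\kappa y^2$. By \eqref{initial} and Proposition~\ref{dualprop},
$$\kappa\,y(0)=\frac{2H(0)}{B^2E}\geq\frac{2\lambda^2}{B^2C_1^2}\,\Phi_1.$$
Lemma~\ref{odelem} yields \eqref{decayH} with $c_2=2\lambda^2/(BC_1)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DZ}
M.~C.~Delfour and J.-P.~Zol\'esio,
\emph{Shape analysis via oriented distance functions},
J. Funct. Anal. \textbf{123} (1994) 129--201.

\bibitem{DR}
M.~Di Cristo and L.~Rondi,
\emph{Interior decay of solutions to elliptic equations with respect to frequencies at the boundary},
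arXiv:1907.05136 (2019). Statement numbers refer to this version.

\bibitem{GaT}
J.~Galkowski and J.~A.~Toth,
\emph{Pointwise bounds for Steklov eigenfunctions},
J. Geom. Anal. \textbf{29} (2019) 142--193.

\bibitem{GL}
N.~Garofalo and F.-H.~Lin,
\emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation},
Indiana Univ. Math. J. \textbf{35} (1986) 245--268.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
second edition, Springer, Berlin, 1983.

\bibitem{G}
P.~Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains},
Pitman, Boston, 1985.

\bibitem{HL}
P.~D.~Hislop and C.~V.~Lutzer,
\emph{Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\mathbb{R}^d$},
Inverse Problems \textbf{17} (2001) 1717--1741.

\bibitem{Mand}
N.~Mandache,
\emph{Exponential instability in an inverse problem for the Schr\"odinger equation},
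Inverse Problems \textbf{17} (2001) 1435--1444.

\bibitem{PST}
I.~Polterovich, D.~A.~Sher and J.~A.~Toth,
\emph{Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces},
J. Reine Angew. Math. \textbf{754} (2019) 17--47.

\bibitem{RS}
M.~Rigoli and A.~G.~Setti,
\emph{Liouville type theorems for $\varphi$-subharmonic functions},
Rev. Mat. Iberoam. \textbf{17} (2001) 471--520.

\bibitem{WZ}
X.~Wang and C.~Zhang,
\emph{A few sharp estimates of harmonic functions with applications to Steklov eigenfunctions},
arXiv:2412.13955 (2024).

\end{thebibliography}

\end{document}
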